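\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\title[A short proof for the 2D Muskat problem]{A short proof of global well-posedness for the 2D Muskat problem with slope less than 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Cameron's theorem that the stable 2D Muskat problem has a global classical solution for every bounded Lipschitz interface whose largest upward and downward slopes have product below 1. The slope acquires the explicit modulus of continuity $\gamma\log(1+|x-y|/(ct))$. One inequality, obtained by comparing the chords issuing from two points, gives both the decay of the curvature and the propagation of the continuity of the slope. The solution is unique whenever the initial slope is uniformly continuous.
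\end{abstract}

\maketitle

\section{Introduction}

The Muskat problem \cite{Muskat} concerns two immiscible fluids moving through a porous medium under Darcy's law. Suppose that the viscosities agree and that the heavier fluid lies below the graph of $f(t,\cdot)$. In two dimensions, and in suitable units, the motion is then governed by
\begin{equation}\label{e:muskat}
f_t(t,x)=N(f)(t,x):=\int_\R\frac{f(t,x+h)-f(t,x)-hf_x(t,x)}{(f(t,x+h)-f(t,x))^2+h^2}\,dh,
\end{equation}
with a principal value at $0$ and $\infty$; see \cite{CG07,CG09}. By a \emph{classical solution} we mean a function which is continuous for $t\geq0$, is $C^1$ and satisfies \eqref{e:muskat} pointwise for $t>0$, and is bounded in $W^{1,\infty}(\R)$ on bounded time intervals.

Smooth data give smooth solutions for a short time \cite{CG07}, but the interface may later turn over \cite{Turning}. The slope obeys a maximum principle, and global weak solutions exist, if $\|f_0'\|_{L^\infty}<1$ \cite{CG09,CCGS} or if $f_0$ is monotone \cite{DLL}. Smoothness persists while the slope stays bounded and uniformly continuous \cite{CGSV}. Cameron \cite{Cameron} identified the quantity
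\[
\beta(f_0'):=\Big(\sup_x f_0'(x)\Big)\Big(\sup_y -f_0'(y)\Big)
\]
and proved global regularity when it is less than 1. His method was later carried over to three dimensions \cite{Cameron3D} and to a localized slope condition \cite{LargeSlope}.

Our purpose is to give a simpler proof of the main theorem of \cite{Cameron}, in the following slightly stronger form. We write $\osc_\ell u=\sup_{|x-y|\leq\ell}|u(x)-u(y)|$.

\begin{theorem}\label{t:main}
Let $f_0\in W^{1,\infty}(\R)$ satisfy $\beta(f_0')<1$. Then \eqref{e:muskat} has a classical solution
\[
f\in C([0,\infty)\times\R)\cap C^{1,1/4}_{loc}((0,\infty)\times\R)\cap L^\infty_{loc}((0,\infty);C^{1,1})
\]
with $f(0,\cdot)=f_0$, such that $\sup_xf_x(t,x)$ is nonincreasing in $t\geq 0$, $\inf_xf_x(t,x)$ is nondecreasing, and
\begin{equation}\label{e:main}
|f_x(t,x)-f_x(t,y)|\leq\rho\left(\frac{|x-y|}{t}\right),\qquad \rho(z)=\gamma\log\left(1+\frac zc\right),
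\end{equation}
for all $t>0$ and $x,y\in\R$. If $f_0'$ is uniformly continuous, then $f$ is the only classical solution with initial data $f_0$, and
\begin{equation}\label{e:osc}
\osc_\ell f_x(t,\cdot)\leq(1+\kappa)\osc_\ell f_0',\qquad t,\ell>0.
\end{equation}
In particular, if $f_0\in C^{1,\epsilon}(\R)$, then $f$ is unique and lies in $L^\infty([0,\infty);C^{1,\epsilon})$. The constants $\gamma,c,\kappa>0$ depend only on $\beta(f_0')$ and $\|f_0'\|_{L^\infty}$.
\end{theorem}

Like \cite{Cameron}, we use the method of Kiselev, Nazarov and Volberg \cite{KNV}, and examine two points at which $f_x$ first touches a modulus of continuity $\omega$. In \cite{Cameron} the equation for $f_x$ is integrated by parts into a drift and a diffusion, and these are estimated separately. For points at distance $\xi$, the drift costs $\omega'(\xi)\int_0^\xi\omega(h)h^{-1}\,dh$. This term is handled with the piecewise defined, doubly logarithmic modulus of \cite{KNV}. The proof then treats small and large $\xi$ separately, with an auxiliary scale $M\xi$.

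We do not integrate by parts, and we keep the drift and the diffusion together, one chord of the graph at a time. On chords shorter than $\xi$, the algebraic identity \eqref{e:square} lets the diffusion absorb the drift up to a quadratic remainder, so the costly term never arises. The longer chords supply all the dissipation that is needed, and no rearrangement of the singular integral is required. The plain logarithm then works for every $\xi$. Adding a constant to it removes the need to study the diagonal $x=y$, and gives \eqref{e:osc} without a second modulus. Finally, we prove the estimate with viscosity present. We therefore need neither the local theory of \cite{CG07}, nor the continuation and uniqueness theorems of \cite{CGSV}, nor any H\"older estimate for nonlocal equations. No result about the Muskat problem is quoted in the proof.

Several ingredients are borrowed. Formula \eqref{e:slope}, the positivity \eqref{e:elliptic} and the chord bounds \eqref{e:chords} are in \cite{Cameron}, and our treatment of the unequal coefficients on long chords follows \cite{Cameron,Cameron3D}. A modulus with a logarithmic tail was used for the critical Burgers equation in \cite{KNS}, and time dependent moduli which are positive at the origin in \cite{Kiselev}. Viscous approximations of \eqref{e:muskat} appear in \cite{CCGS,Cameron3D,CNX}. Our uniqueness proof is a variant of the $L^\infty$ arguments in \cite{CGSV,Cameron3D}; see also \cite{CNX}, where likewise only one of the two solutions has to be regular.

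Section \ref{s:break} sets up the viscous problem and reduces the main estimate to an inequality at two points. Section \ref{s:slope} contains the equation for $f_x$ and the maximum principle. The inequality is proved in Section \ref{s:modulus} and applied in Section \ref{s:rho}. In Section \ref{s:time} we remove the viscosity and obtain regularity in time. Uniqueness is proved in the appendix.

\section{Breakthrough Scenario}\label{s:break}

We denote the slope of a chord by
\[
D_hf(x)=\frac{f(x+h)-f(x)}{h}=\int_0^1f_x(x+\tau h)\,d\tau .
\]
Put $D=D_hf(x)$, $p=f_x(x)$ and $b(D)=1/(1+D^2)$. Adding the odd function $p/h$ to the integrand for $|h|>1$ gives
\begin{equation}\label{e:N}
N(f)(x)=\int_\R(D-p)b(D)\frac{dh}{h}
=\int_{|h|<1}(D-p)\,b(D)\frac{dh}{h}+\int_{|h|>1}D\,(1+pD)b(D)\frac{dh}{h}.
\end{equation}
Let $[\,\cdot\,]_{1/2}$ be the H\"older seminorm of exponent $1/2$, and set $\|f\|_*=[f]_{1/2}+\|f'\|_{L^\infty}+[f']_{1/2}$. Let $C_b^k$ and $X_k=C^{k+1,1/2}(\R)$ be the usual Banach spaces of functions with bounded derivatives. Note that $\|f\|_*\leq C\|f\|_{X_0}$.

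\begin{lemma}\label{l:N}
If $\|f\|_*,\|g\|_*<\infty$ and $|f'|,|g'|\leq B$, then
\begin{equation}\label{e:Nlip}
\|N(f)-N(g)\|_{L^\infty}\leq C_B(1+\|g\|_*)\|f-g\|_* .
\end{equation}
Moreover, for each $k\geq0$ the map $N:X_k\to C^k_b$ is Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
Both integrands on the right of \eqref{e:N} have the form $Z_fM_f/h$. Here $M_f$ is a smooth function of $(p,D)$, while $Z_f$, which is $D-p$ or $D$, is linear in $f$ and satisfies
\[
|Z_f|\leq\|f\|_*\min\{|h|^{1/2},|h|^{-1/2}\}.
\]
This bound is integrable against $dh/|h|$. Thus \eqref{e:Nlip} follows from $Z_fM_f-Z_gM_g=Z_{f-g}M_f+Z_g(M_f-M_g)$. After at most $k$ derivatives in $x$, each term is some $Z_{f^{(j)}}$ with $j\leq k$, times a smooth function of the quantities $f^{(i+1)}(x)$ and $D_hf^{(i)}(x)$ with $i\leq k$. The same argument applies to such terms.
\end{proof}

Until Section \ref{s:time}, we work with the problem
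\begin{equation}\label{e:viscous}
f_t=\nu f_{xx}+N(f),\qquad f(0,\cdot)=f_0\in C_c^\infty(\R),\qquad \nu>0 .
\end{equation}

\begin{lemma}\label{l:local}
Problem \eqref{e:viscous} has a solution on some interval $[0,T_+)$ which lies in $C^1([0,T_+);C_b^k)$ for every $k$, and for which $f,f_x\to0$ as $|x|\to\infty$, locally uniformly in $t$. Either $T_+=\infty$ or $\|f(t)\|_{X_0}$ is unbounded on $[0,T_+)$.
\end{lemma}

\begin{proof}
The heat semigroup $S(t)=e^{\nu t\partial_x^2}$ is a contraction on $X_k$, and maps $C^k_b$ to $X_k$ with norm at most $C_\nu(1+t^{-3/4})$. Let $Y$ be the closure of $C_c^\infty$ in $X_0$. If $g\in C_c^\infty$, then $N(g)$ vanishes at infinity, and by Lemma \ref{l:N} the same holds for $g\in Y$. So the contraction mapping theorem solves
\begin{equation}\label{e:duhamel}
f(t)=S(t)f_0+\int_0^tS(t-t')N(f(t'))\,dt'
\end{equation}
in $C([0,T];Y)$, with $T$ depending only on $\nu$ and $\|f_0\|_{X_0}$. This gives the decay and the alternative for $T_+$.

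Suppose that $f$ is bounded in $X_k$ on some $[0,T]$. By Lemma \ref{l:N} and translation invariance, $v(t)=f(t,\cdot+z)-f(t,\cdot)$ satisfies
\[
\|v(t)\|_{X_k}\leq C|z|+C\int_0^t(t-t')^{-3/4}\|v(t')\|_{X_k}\,dt' .
\]
Multiplying by $e^{-Kt}$ with $K$ large and taking the supremum in $t$, we get $\|v(t)\|_{X_k}\leq C|z|$. Hence $f$ is bounded in $X_{k+1}$ on $[0,T]$. By induction and interpolation, $f$ is continuous in time with values in every $X_k$, and \eqref{e:duhamel} can be differentiated.
\end{proof}

Fix $\beta_0\in[0,1)$ and $L\geq1$ with $\beta(f_0')\leq\beta_0$ and $\|f_0'\|_{L^\infty}\leq L$. Our constants are
\begin{equation}\label{e:constants}
\lambda=\frac{2(1-\beta_0)}{(1+L^2)^2},\qquad\gamma=\frac{\lambda}{300L},\qquad\kappa=e^{2L/\gamma},\qquad c=\frac{\lambda}{9\kappa}.
\end{equation}
In particular $\gamma\leq\lambda\leq1$. We write $u=f_x$, and say that $u$ \emph{has modulus} $\omega$ if $|u(x)-u(y)|\leq\omega(|x-y|)$ for all $x,y$. We allow $\omega(0)>0$.

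\begin{proposition}\label{p:propagation}
For $\eta\geq0$ and $r_0>0$, let
\[
\omega(t,z)=\eta+\gamma\log\left(1+\frac{z}{r_0+ct}\right).
\]
If $f_0'$ has modulus $\omega(0,\cdot)$, then $u(t,\cdot)$ has modulus $\omega(t,\cdot)$ for all $t<T_+$.
\end{proposition}

We begin the proof here and finish it in Section \ref{s:rho}. It suffices to treat every larger value of $\eta$, so we may assume that $\eta>0$ and that the initial inequality is strict. On a compact time interval, consider the set of $(t,x,y)$ where $u(t,x)-u(t,y)\geq\omega(t,|x-y|)$. This set is compact: the growth of $\omega$ bounds $|x-y|$, and the decay of $u$ together with $\omega\geq\eta$ bounds one of $x,y$. It meets neither $\{t=0\}$ nor $\{x=y\}$.

If the set is not empty, take a point $(T,x,y)$ in it with $T$ minimal, and let $\xi=|x-y|>0$. Then $u(T,\cdot)$ has modulus $\omega(T,\cdot)$, and
\[
u(T,x)-u(T,y)=\omega(T,\xi),\qquad u_t(T,x)-u_t(T,y)\geq\omega_t(T,\xi).
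\]
The function $z\mapsto u(T,x+z)-u(T,y+z)$ is largest at $z=0$, so $u_{xx}(T,x)\leq u_{xx}(T,y)$. The viscosity can therefore be dropped, leaving
\begin{equation}\label{e:breakthrough}
\partial_xN(f)(T,x)-\partial_xN(f)(T,y)\geq\omega_t(T,\xi).
\end{equation}
We will show that \eqref{e:breakthrough} is impossible.

\section{Equation for $f_x$}\label{s:slope}

The integrand $(D-p)b(D)/h$ in \eqref{e:N} is smooth in $(x,h)$, also at $h=0$, and tends to $0$ as $|h|\to\infty$. So we may differentiate the integral by applying $\partial_x-\partial_h$ to the integrand. Since $(\partial_x-\partial_h)D=(D-p)/h$, the result is
\begin{equation}\label{e:slope}
\partial_xN(f)(x)=\int_\R\Big[a(p,D)(D-p)-h\,u_x(x)\,b(D)\Big]\frac{dh}{h^2},
\end{equation}
with a principal value at infinity, where
\begin{equation}\label{e:a}
a(p,D)=2b(D)+b'(D)(D-p)=\frac{2(1+pD)}{(1+D^2)^2}.
\end{equation}

\begin{proposition}[Maximum Principle]\label{p:max}
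For $t<T_+$, we have $\|f(t)\|_{L^\infty}\leq\|f_0\|_{L^\infty}$ and $\inf f_0'\leq u(t,\cdot)\leq\sup f_0'$.
\end{proposition}

\begin{proof}
Fix $T<T_+$. Take $\eta>0$ so small that for $t\leq T$ the product of the endpoints of
\[
J(t)=\big[\inf f_0'-\eta(1+t),\ \sup f_0'+\eta(1+t)\big]
\]
is greater than $-1$. Since $u$ decays and $0$ is interior to $J(t)$, if $u$ reaches an endpoint then it does so at a first time and at some point $x$. Say that it is the upper endpoint; the other case is symmetric. At that point $u_t\geq\eta$, $u_x=0$ and $u_{xx}\leq0$. Also $D\leq p$ and $p,D\in J(t)$, so $a(p,D)\geq0$. Then \eqref{e:slope} gives $u_t\leq0$, a contradiction. Now let $\eta\to0$. The bound on $f$ follows in the same way, since \eqref{e:muskat} shows that $N(f)\leq0$ at a maximum of $f$ and $N(f)\geq0$ at a minimum.
\end{proof}

Thus $|u|\leq L$ and $\beta(u)\leq\beta_0$ at all times. Since $D$ is an average of values of $u$, it follows that
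\begin{equation}\label{e:elliptic}
a(p,D)\geq\lambda .
\end{equation}
We also record the elementary bounds $|b'|\leq1$ and $|b''|\leq2$. By \eqref{e:a} they give
\begin{equation}\label{e:alip}
|\partial_pa|\leq1,\qquad|\partial_Da|=|3b'(D)+b''(D)(D-p)|\leq7L\qquad\text{for }|p|,|D|\leq L .
\end{equation}

\section{Modulus Inequality}\label{s:modulus}

The following lemma is the core of the proof. Time plays no role in it.

\begin{lemma}\label{l:key}
Let $f$ be smooth and bounded with bounded derivatives, and let $u=f'$ satisfy $|u|\leq L$ and $\beta(u)\leq\beta_0$. Suppose that $u$ has modulus $\omega(z)=\eta+\gamma\log(1+z/r)$, where $\eta\geq0$ and $r>0$, and that $u(x)-u(y)=\omega(\xi)$ with $\xi=|x-y|>0$. Then
\begin{equation}\label{e:key}
\partial_xN(f)(x)-\partial_xN(f)(y)\leq-\frac\lambda8\,\frac{\omega(\xi)}{r+\xi}.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $f$ by $-f(-\,\cdot)$ if necessary, we may assume that $x=y+\xi$. Set
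\begin{gather*}
p=u(x),\qquad q=u(y),\qquad D=D_hf(x),\qquad E=D_hf(y),\\
m=\omega(\xi)=p-q,\qquad s=\omega'(\xi)=\frac{\gamma}{r+\xi},\qquad I=\int_\xi^\infty\frac{dh}{h(r+h)}\geq\frac1{r+\xi}.
\end{gather*}
Then $s\leq\gamma I$ and $s\xi\leq\gamma$. By concavity, also $s\xi\leq m$.

Comparing $u(x+z)$ with $u(y)$, and $u(y+z)$ with $u(x)$, we find
\begin{equation}\label{e:touch}
u(x+z)-p\leq\omega(|\xi+z|)-m,\qquad q-u(y+z)\leq\omega(|\xi-z|)-m .
\end{equation}
Both are equalities at $z=0$, so $u'(x)=u'(y)=s$. Next,
\[
h(D-E)=\int_0^h\big(u(x+z)-u(y+z)\big)\,dz=\int_y^x\big(u(z+h)-u(z)\big)\,dz,
\]
and hence
\begin{equation}\label{e:chords}
|D-E|\leq m,\qquad|h|\,|D-E|\leq\xi\,\omega(|h|).
\end{equation}
By \eqref{e:slope}, the left side of \eqref{e:key} equals $\int_\R G(h)h^{-2}\,dh$, where
\[
G(h)=a_1(D-p)+a_2(q-E)-sh\big(b(D)-b(E)\big),\qquad a_1=a(p,D),\quad a_2=a(q,E).
\]

\medskip\noindent\emph{Short chords: $|h|\leq\xi$.} Average \eqref{e:touch} over $z$ between $0$ and $h$. Since $\omega$ lies below its tangent at $\xi$, we obtain
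\[
D-p-\frac{sh}2\leq0\leq E-q-\frac{sh}2 .
\]
The first expression for $a$ in \eqref{e:a} gives the identity
\begin{equation}\label{e:square}
a_1(D-p)-sh\,b(D)=\Big(a_1+\frac{sh}2b'(D)\Big)\Big(D-p-\frac{sh}2\Big)+\frac{s^2h^2}4b'(D).
\end{equation}
The same identity holds with $(a_2,q,E)$ in place of $(a_1,p,D)$, and $G$ is the difference of the two. In each of them the first factor on the right is at least $\lambda-\gamma/2>0$. So both products contribute to $G$ with a favorable sign, and
\[
G(h)\leq\frac{s^2h^2}4\big(b'(D)-b'(E)\big)\leq\frac{s^2h^2}2m .
\]
Therefore
\begin{equation}\label{e:short}
\int_{|h|\leq\xi}G(h)\frac{dh}{h^2}\leq s^2\xi m\leq\gamma mI .
\end{equation}

\medskip\noindent\emph{Long chords: $|h|>\xi$.} By \eqref{e:touch} and concavity, both $D-p$ and $q-E$ are at most
\[
\omega(|h|+\xi)-m\leq\theta(h):=\omega(|h|)-m+s\xi .
\]
Their sum is $D-E-m$, which is nonpositive by \eqref{e:chords}. Subtracting $\min\{a_1,a_2\}\geq\lambda$ from both coefficients, we get
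\[
a_1(D-p)+a_2(q-E)\leq\lambda(D-E-m)+|a_1-a_2|\,\theta(h).
\]
Here $|a_1-a_2|\leq8Lm$ by \eqref{e:alip} and \eqref{e:chords}. As $s\xi\leq m$, the last term of $G$ is at most
\[
s|h|\,|D-E|\leq s\xi\,\omega(|h|)=s\xi\big(\omega(|h|)-m\big)+s\xi m\leq m\,\theta(h).
\]
Using \eqref{e:chords} once more, we arrive at
\begin{equation}\label{e:long}
G(h)\leq-\lambda\left(m-\frac{\xi\,\omega(|h|)}{|h|}\right)+9Lm\,\theta(h).
\end{equation}

We integrate each term of \eqref{e:long} by parts. For the error term,
\[
\int_{|h|>\xi}\theta(h)\frac{dh}{h^2}=2s+2\int_\xi^\infty\frac{\omega'(h)}h\,dh=2s+2\gamma I\leq4\gamma I .
\]
For the dissipative term, we use $\xi\omega'(h)=s\xi\,\frac{r+\xi}{r+h}\leq m\,\frac{r+\xi}{r+h}$ to get
\begin{align*}
\int_{|h|>\xi}\left(m-\frac{\xi\,\omega(|h|)}{|h|}\right)\frac{dh}{h^2}
&=\int_\xi^\infty\frac{m-\xi\omega'(h)}{h^2}\,dh
\geq m\int_\xi^\infty\frac{h-\xi}{h^2(r+h)}\,dh\\
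&\geq\frac m2\int_{2\xi}^\infty\frac{dh}{h(r+h)}
=\frac m2\int_\xi^\infty\frac{dh}{h(r+2h)}\geq\frac{mI}4 .
\end{align*}
Adding \eqref{e:short} and recalling that $\gamma=\lambda/(300L)$, we conclude that
\[
\int_\R G(h)\frac{dh}{h^2}\leq\Big(-\frac\lambda4+37L\gamma\Big)mI\leq-\frac\lambda8\,mI\leq-\frac\lambda8\,\frac m{r+\xi}.\qedhere
\]
\end{proof}

\section{The Modulus $\rho$}\label{s:rho}

The choice of $\kappa$ ensures that $\gamma(e^{z/\gamma}-1)\leq\kappa z$ for $0\leq z\leq2L$. Hence
\begin{equation}\label{e:kappa}
\min\{2L,z\}\leq\gamma\log(1+\kappa z/\gamma),\qquad z\geq0 .
\end{equation}

\begin{proof}[End of the proof of Proposition \ref{p:propagation}]
In the breakthrough scenario, let $r=r_0+cT$ and $m=\omega(T,\xi)>0$. By the maximum principle, $\gamma\log(1+\xi/r)\leq m\leq2L$. Thus $\gamma\xi/r\leq\kappa m$, and
\[
\omega_t(T,\xi)=-\frac{c\gamma\xi}{r(r+\xi)}\geq-\frac{c\kappa m}{r+\xi}=-\frac\lambda9\,\frac m{r+\xi}.
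\]
So \eqref{e:breakthrough} contradicts Lemma \ref{l:key}.
\end{proof}

Both estimates of the main theorem now come from choosing $\eta$ and $r_0$.

\begin{corollary}\label{c:apriori}
The solution of \eqref{e:viscous} is global, and satisfies \eqref{e:main} and \eqref{e:osc}.
\end{corollary}

\begin{proof}
We may assume that $f_0\not\equiv0$. By \eqref{e:kappa}, Proposition \ref{p:propagation} applies with $\eta=0$ and $r_0=\gamma/(\kappa\|f_0''\|_{L^\infty})$. This gives \eqref{e:main}. It also gives $|f_{xx}|\leq\gamma/r_0$, so $T_+=\infty$ by Proposition \ref{p:max} and Lemma \ref{l:local}.

Next fix $\ell>0$, and let $\eta=\osc_\ell f_0'>0$. Then
\[
|f_0'(x)-f_0'(y)|\leq\eta+\min\{2L,\ \eta|x-y|/\ell\},
\]
so by \eqref{e:kappa} the proposition applies with this $\eta$ and $r_0=\gamma\ell/(\kappa\eta)$. It follows that $\osc_\ell u(t,\cdot)\leq\eta+\gamma\ell/r_0=(1+\kappa)\eta$.
\end{proof}

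\section{Regularity in Time}\label{s:time}

We now prove Theorem \ref{t:main}. Let $f_0\in W^{1,\infty}(\R)$ with $\beta(f_0')<1$, and take $\beta_0=(1+\beta(f_0'))/2$ and $L=1+\|f_0'\|_{L^\infty}$ in \eqref{e:constants}. Choose $\chi\in C_c^\infty(\R;[0,1])$ equal to $1$ near the origin. Let $f_0^n$ be the convolution of $\chi(\cdot/n)f_0$ with a nonnegative mollifier at scale $1/n$. Then $f_0^n\to f_0$ locally uniformly, and $|f_0^n|\leq\|f_0\|_{L^\infty}$. Since $f_0$ is bounded, $\inf f_0'\leq0\leq\sup f_0'$, and so
\[
\inf f_0'-\frac Cn\leq(f_0^n)'\leq\sup f_0'+\frac Cn,\qquad\osc_\ell\,(f_0^n)'\leq\osc_\ell f_0'+\frac{C(1+\ell)}n .
\]
Here and below, $C$ may depend on $f_0$ but not on $n$.

For large $n$, the previous sections give a global solution $f^n$ of \eqref{e:viscous} with $\nu=1/n$ and data $f_0^n$. By Proposition \ref{p:max}, \eqref{e:main}, and \eqref{e:Nlip} with $g=0$,
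\begin{equation}\label{e:bounds}
\|f^n(t)\|_{W^{1,\infty}}\leq C,\qquad\|f^n_{xx}(t)\|_{L^\infty}\leq\frac Ct,\qquad\|f^n(t)\|_*+\|N(f^n(t))\|_{L^\infty}\leq C(1+t^{-1/2}).
\end{equation}
Since $\|S(t)f_0^n-f_0^n\|_{L^\infty}\leq C\sqrt t$, formula \eqref{e:duhamel} gives
\begin{equation}\label{e:initial}
\|f^n(t)-f_0^n\|_{L^\infty}\leq C(\sqrt t+t).
\end{equation}
Moreover, the equation shows that $|f^n_t|\leq C_\tau$ for $t\geq\tau>0$.

By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly in $(0,\infty)\times\R$ to a function $f$. The bound on $f^n_{xx}$ implies that $f_x^n\to f_x$ locally uniformly as well. The limit inherits \eqref{e:main}, \eqref{e:osc}, \eqref{e:bounds} and the bounds $\inf f_0'\leq f_x\leq\sup f_0'$. By \eqref{e:initial}, it extends continuously to $t=0$ with value $f_0$. Dominated convergence in \eqref{e:N} shows that $N(f^n)\to N(f)$ pointwise, while $|\nu f^n_{xx}|\leq C/(nt)$. Hence
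\begin{equation}\label{e:integral}
f(t_2,x)-f(t_1,x)=\int_{t_1}^{t_2}N(f)(t,x)\,dt,\qquad0<t_1<t_2 .
\end{equation}

For $t,t'\geq\tau>0$ and $z\in\R$, let $v=f(t,\cdot+z)-f(t',\cdot)$. Interpolation gives
\[
\|v\|_{X_0}\leq C\|v\|_{L^\infty}^{1/4}\|v\|_{W^{2,\infty}}^{3/4}\leq C_\tau\big(|z|+|t-t'|\big)^{1/4}.
\]
So $f_x$, and by Lemma \ref{l:N} also $N(f)$, is H\"older continuous with exponent $1/4$ on $[\tau,\infty)\times\R$. By \eqref{e:integral}, $f$ is a classical solution with the stated regularity.

If $f_0'$ is uniformly continuous, then \eqref{e:osc} and \eqref{e:bounds} allow us to apply Proposition \ref{p:unique} below, so $f$ is unique. For general $f_0$, it remains to prove the maximum principle starting from a time $t_0>0$. The function $f(t_0,\cdot)$ has Lipschitz slope, and $\beta(f_x(t_0,\cdot))<1$. By the uniqueness just noted, the solution that we construct from this data is $f(t_0+\cdot,\cdot)$. Its slope therefore stays between $\inf f_x(t_0,\cdot)$ and $\sup f_x(t_0,\cdot)$. This proves Theorem \ref{t:main}. \qed

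\appendix

\section{Uniqueness}

\begin{proposition}\label{p:unique}
Let $f$ and $g$ be classical solutions of \eqref{e:muskat} on $[0,T]$ with the same initial data. Suppose that $\|f(t)\|_*\leq C(1+t^{-1/2})$, and that $\osc_\ell f_x(t,\cdot)\to0$ as $\ell\to0$, uniformly in $t\in(0,T]$. Then $f=g$.
\end{proposition}

\begin{proof}
Let $\phi(x)=(1+x^2)^{1/4}$, so that $\phi\geq1$ and $\|\phi\|_*<\infty$. Let $B$ bound both $|g_x|$ and $|f_x|+|\phi'|$. Fix $\ell>0$ such that $\osc_\ell f_x(t,\cdot)+\osc_\ell\phi'\leq1/(2B)$ for all $t\in(0,T]$. Set
\[
\mu(t)=\eta\,e^{K(t+\sqrt t)},
\]
where $K$ will be chosen below and $\eta>0$ is small enough that $\mu(T)\leq1$. We claim that $|g-f|<\mu\phi$ on $[0,T]\times\R$. Letting $\eta\to0$ then proves the proposition.

Suppose that the claim fails. As $g-f$ is bounded and $\phi\to\infty$, equality holds at a first time $t>0$ and some point $x$. After changing the signs of $f$ and $g$ if necessary, $g-f=\mu\phi$ at that point. We freeze this time and put $F=f+\mu\phi$. Then
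\[
-2\mu\phi\leq g-F\leq0,\qquad g(x)=F(x),\qquad g_x(x)=F_x(x)=:p .
\]
Let $D=D_hg(x)$ and $E=D_hF(x)$, so that $D-E=(g-F)(x+h)/h$. A direct computation gives
\[
(D-p)b(D)-(E-p)b(E)=(D-E)\,Q,\qquad Q=\big[1+p^2-(D-p)(E-p)\big]b(D)b(E).
\]
The factor $Q$ is bounded in terms of $B$. For $|h|\leq\ell$ it is nonnegative, because $|D-p|\leq2B$ and $|E-p|\leq1/(2B)$. Therefore
\[
N(g)(x)-N(F)(x)=\int_\R Q\,\frac{(g-F)(x+h)}{h^2}\,dh\leq C\mu\int_{|h|>\ell}\frac{\phi(x)+|h|^{1/2}}{h^2}\,dh\leq C\mu\,\phi(x).
\]
By \eqref{e:Nlip}, we also have $|N(F)-N(f)|\leq C\mu(1+t^{-1/2})$. Since $t$ is the first time of contact,
\[
K\Big(1+\frac1{2\sqrt t}\Big)\mu\,\phi(x)=\mu'(t)\,\phi(x)\leq(g-f)_t(t,x)\leq C\Big(1+\frac1{\sqrt t}\Big)\mu\,\phi(x),
\]
where $C$ does not depend on $K$ or $\eta$. Choosing $K>2C$ gives a contradiction.
\end{proof}

\end{document}
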